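\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sh}{\mathbf{sh}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\imp}{\Rightarrow}

\title{De Morgan subtoposes and their truth values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Caramello's theorem that every elementary topos has
a largest dense De Morgan subtopos. Written in terms of upper bounds, De
Morgan's law for a dense subtopos becomes a condition on each of its truth
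values separately, and the truth values which satisfy this condition are
those of the required subtopos. No sheafification, dense monomorphism or
join in a subtopos has to be computed. We also derive the site criterion
and the syntactic criterion for De Morgan's law.
\end{abstract}

\section{Construction of the De Morgan topology}

In this section we prove the main theorem of \cite{DM}, the existence of the
De Morgan topology on an arbitrary elementary topos, and then compare the
argument with the earlier ones. Its form for sites is obtained in Section~2,
and the syntactic criteria in Section~3. Results of \cite{DM} are numbered
as in the version of August 2008; none of them is used in our proofs.

We begin by fixing the terminology.

\begin{definition}
We call a Heyting algebra \emph{De Morgan} when the equation
$\neg p\vee\neg\neg p=\top$ holds in it, and a topos \emph{De Morgan} when
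this equation holds in its subobject classifier.
\end{definition}

We argue in the internal language of an elementary topos $\E$, so that in
$\Omega$ the relation $p\leq q$ means $p\imp q$, and $q=\top$ means $q$.
A \emph{topology} is an idempotent arrow $j:\Omega\to\Omega$ preserving
$\top$ and $\wedge$; it is \emph{dense} if $j\leq\neg\neg$. A topology is a
closure operator on $\Omega$, with object of fixed points
$\Omega_j=\{q\mid jq=q\}$. As for any closure operators, $k\leq j$ if and
only if $\Omega_j\subseteq\Omega_k$.

The only fact about sheaves that we need is the following
\cite[Chapter~V, \S\S1--2]{MM}: the full subcategory $\sh_j(\E)$ is a topos,
closed under finite limits in $\E$, whose subobject classifier is
$\Omega_j$, with $\top$ and $\wedge$ restricted from $\Omega$. Thus
$\Omega_j$ is also a Heyting algebra in $\E$, ordered by $\imp$, and an
equation holds for it in $\sh_j(\E)$ exactly when it does so in $\E$.

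\begin{theorem}[{\cite[Theorem 1.3]{DM}}]\label{main}
On every elementary topos $\E$ there is a dense topology $m$ such that, for
all dense topologies $j$,
\[
\sh_j(\E)\text{ is De Morgan}\quad\text{if and only if}\quad m\leq j .
\]
In particular, $\sh_m(\E)$ is the largest dense De Morgan subtopos of $\E$.
\end{theorem}

Following \cite{DM}, we refer to $m$ as the \emph{De Morgan topology}.

\begin{proof}
Consider the truth values which can be proved by distinguishing the cases
$\neg p$ and $\neg\neg p$:
\[
K=\bigl\{\,q\in\Omega \bigm| \forall p\in\Omega\;
\bigl(((\neg p\imp q)\wedge(\neg\neg p\imp q))\imp q\bigr)\bigr\}.
\]

\emph{Step 1: for dense $j$, the topos $\sh_j(\E)$ is De Morgan if and only
if $\Omega_j\subseteq K$.}

Since $j\neg p\leq\neg\neg\neg p=\neg p$, every negation lies in $\Omega_j$.
In particular $\bot$ does, and as meets are inherited, negation in
$\Omega_j$ is that of $\Omega$. Two elements of a lattice have join $\top$
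exactly when $\top$ is their only common upper bound. So De Morgan's law for
$\Omega_j$ reads
\begin{equation}\label{horn}
\text{if }\neg p\leq q\text{ and }\neg\neg p\leq q,\text{ then }q=\top,
\end{equation}
for all $p,q\in\Omega_j$. We may as well let $p$ range over all of $\Omega$,
because replacing $p$ by $\neg p\in\Omega_j$ just interchanges the two
hypotheses. The resulting statement is $\Omega_j\subseteq K$.

\emph{Step 2: $K=\Omega_m$ for a dense topology $m$.}

Put
\[
m(a)=\forall q\in K\;\bigl((a\imp q)\imp q\bigr).
\]
Then $a\leq m(a)$, and $m(a)\leq q$ whenever $a\leq q\in K$. Moreover
$m(a)\in K$: if $\neg p$ and $\neg\neg p$ both imply $m(a)$, then they both
imply any $q\in K$ above $a$, so every such $q$ holds, which is $m(a)$.
Hence $m(a)$ is the least element of $K$ above $a$, and $m$ is a closure
operator whose object of fixed points is $K$.

To see that $m$ preserves meets, assume $m(a)$ and $m(b)$, and let $q\in K$
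satisfy $(a\wedge b)\imp q$. If $a$ holds then $b\imp q$, whence $q$ by
$m(b)$. Thus $a\imp q$, whence $q$ by $m(a)$. This gives
$m(a)\wedge m(b)\leq m(a\wedge b)$, and the converse holds by monotonicity.
Finally $\bot\in K$, as $\neg\neg p$ and $\neg\neg\neg p$ contradict each
other, and taking $q=\bot$ in the definition of $m$ gives
$m(a)\leq\neg\neg a$.

By the two steps, for dense $j$ the topos $\sh_j(\E)$ is De Morgan if and
only if $\Omega_j\subseteq\Omega_m$, that is, $m\leq j$.
\end{proof}

\begin{remarks}
(a) In \cite{DM}, $m$ is the least topology making
$1\amalg1\rightarrowtail\Omega_{\neg\neg}$ dense. That proof relies on
Joyal's theorem that such least topologies exist \cite[A4.5]{El}, on the
characterization of De Morgan toposes by the invertibility of this arrow,
on the identification of the double-negation sheaves of $\sh_j(\E)$ with
those of $\E$, and on the associated sheaf functor, which preserves
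coproducts and inverts exactly the dense monomorphisms among all
monomorphisms. None of these is needed above.

(b) The closest earlier argument is Arrieta's
\cite[Proposition 4.2]{Ar}, given as a simplification of a proof for locales
presented by Johnstone in 2022. It shows that the largest dense De Morgan
sublocale of a locale is the intersection of the open sublocales determined
by the elements $\neg a\vee\neg\neg a$. The argument is constructive, and
our $K$ is this intersection for the internal frame $\Omega$. Arrieta uses
the lattice of sublocales and a lemma that dense frame surjections preserve
negation; he then makes two computations with joins and frame surjections,
one to show that the intersection is De Morgan and one to show that it is
largest. Our simplification lies in reading the law as \eqref{horn}. The
lemma and both computations then disappear, since the law for $\Omega_j$
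already is the inclusion $\Omega_j\subseteq K$.

(c) The device of Step~2 is known. The formula for $m$ is an instance of the
second-order formula for the topology generated by a monotone map, recorded
as folklore by Lee and van Oosten \cite[Proposition 1.2]{LvO}, who credit a
variant to Pitts; see also \cite[Section 3]{AB}. We have verified in full
the case that we use.
\end{remarks}

\section{Site criteria}

In this section we evaluate condition \eqref{horn} in a presheaf topos, and
then treat the sites with geometric structure considered in
\cite[Section~2]{DM}.

Let $\C$ be an essentially small category. We recall some standard facts
from \cite[Chapter~III, \S\S7--8 and Chapter~V, \S4]{MM}. In
$[\C^{\mathrm{op}},\Set]$, the set $\Omega(c)$ consists of the sieves on
$c$, and $\neg R=\{f\mid f^*R=\emptyset\}$. Topologies on this topos
correspond, in an order-preserving way, to Grothendieck topologies $J$ on
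$\C$, the closure of a sieve $R$ being
$\overline R=\{f\mid f^*R\text{ is $J$-covering}\}$. So $\Omega_J(c)$ is the
set of $J$-closed sieves on $c$, and $R$ is $J$-covering exactly when
$\overline R$ is the maximal sieve.

A sieve is \emph{stably non-empty} if none of its pullbacks is empty. Thus
$f\in\neg\neg R$ means that $f^*R$ is stably non-empty, and the sieve
\[
M_R=\{f\mid f^*R\text{ is empty or stably non-empty}\}
\]
introduced in \cite{DM} is $\neg R\cup\neg\neg R$.

\begin{theorem}[{\cite[Theorem 1.7]{DM}}]\label{site}
The De Morgan topology of $[\C^{\mathrm{op}},\Set]$ corresponds to the least
Grothendieck topology $M_\C$ for which all the sieves $M_R$ cover. If $J$
has no empty covering sieve, then $\Sh(\C,J)$ is De Morgan if and only if
$M_\C\subseteq J$.
\end{theorem}

\begin{proof}
Let $J$ be any Grothendieck topology, corresponding to $j$. Since
$\Omega_m=K$, we have $m\leq j$ exactly when \eqref{horn} holds for all
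$p\in\Omega$ and $q\in\Omega_J$. This is a Horn condition, so it can be
tested at each object of $\C$. There it says that, for every sieve $R$, the
only $J$-closed sieve containing $M_R$ is the maximal one; in other words,
$M_R$ is $J$-covering. This proves the first assertion.

If $J$ has no empty covering sieve, then all its covering sieves are stably
non-empty, so $\overline R\subseteq\neg\neg R$ for every $R$. Hence $j$ is
dense and Theorem~\ref{main} applies.
\end{proof}

Now let $\D$ be a geometric category, that is, a well-powered regular
category with arbitrary unions of subobjects which are stable under
pullback. Let $\C$ be an essentially small full subcategory, containing the
initial object and closed in $\D$ under pullbacks, images and unions of
subobjects. We write $L(c)$ for the poset of those subobjects of $c$ in $\D$
which lie in $\C$ up to isomorphism. For a sieve $R$ on $c$ in $\C$, let
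$u(R)\in L(c)$ be the union of the images of its members. The topology $J$
induced by $\D$ is the one in which $R$ covers exactly when $u(R)=c$.

The next result is obtained in \cite{DM} by successive reductions of the
sieves $M_R$. One can instead identify the closed sieves. The underlying
principle, that equations in $\Omega$ can be tested on the subobject
lattices of a separating set, is that of \cite[Theorem 3.8]{DM} and
\cite[Theorem 2.1]{IL}.

\begin{theorem}[{\cite[Theorems 2.11 and 2.16]{DM}}]\label{geom}
In this situation each $L(c)$ is a Heyting algebra, and $\Sh(\C,J)$ is De
Morgan (resp.\ Boolean) exactly when all of these algebras are.
\end{theorem}

\begin{proof}
For a sieve $R$ on $c$ and an arrow $f:d\to c$ of $\C$ we have
$u(f^*R)=f^{-1}u(R)$. Indeed, every member of $f^*R$ factors through
$f^{-1}u(R)$. Conversely, $f^{-1}u(R)$ is the union of the images of the
pullbacks along $f$ of the members of $R$, and these pullbacks belong to
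$f^*R$.

So $f^*R$ covers if and only if $f$ factors through $u(R)$; that is,
$\overline R$ is the sieve generated by $u(R)\rightarrowtail c$. As $u$
sends the sieve generated by any $A\in L(c)$ back to $A$, it restricts to an
order isomorphism $\Omega_J(c)\cong L(c)$. Finally, the evaluation functors
preserve products and are jointly faithful. Hence each $\Omega_J(c)$ is a
Heyting algebra, and an equation holds in $\Omega_J$ exactly when it holds
in all of them.
\end{proof}

\section{Applications to geometric theories}

Let $\T$ be a geometric theory. Recall from \cite[D1.4 and D3.1]{El} that
its syntactic category $\C_\T$ is geometric and essentially small, and that
$\T$ is classified by $\Sh(\C_\T,J)$, with $J$ as above for $\C=\D=\C_\T$.
Let $L_{\vec x}$ be the frame of geometric formulae in the context $\vec x$
modulo $\T$-provable equivalence. The subobjects of $\{\vec x.\,\theta\}$
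in $\C_\T$ are the elements of $L_{\vec x}$ below $\theta$. A formula is
\emph{consistent} if it is not $\bot$ in $L_{\vec x}$. Below, all formulae
are geometric and in the context $\vec x$, and $\vdash$ denotes provability
in $\T$.

\begin{corollary}[{cf.\ \cite[Theorems 3.1 and 3.2]{DM}}]\label{synt}
\leavevmode
\begin{enumerate}
\item[(i)] The classifying topos of $\T$ is De Morgan if and only if, for
every $\vec x$ and $\phi$, there are $\psi_1,\psi_2$ such that
$\top\vdash\psi_1\vee\psi_2$, $\psi_1\wedge\phi\vdash\bot$, and
$\chi\wedge\phi$ is consistent for every consistent $\chi$ with
$\chi\vdash\psi_2$.
\item[(ii)] It is Boolean if and only if, for every $\vec x$ and $\phi$,
there is $\psi$ such that $\top\vdash\psi\vee\phi$ and
$\psi\wedge\phi\vdash\bot$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $\theta\wedge(-)$ is a surjective Heyting homomorphism from
$L_{\vec x}$ to $L(\{\vec x.\,\theta\})$. So in Theorem~\ref{geom} it is
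enough to test the algebras $L_{\vec x}$, which gives (ii). In (i), the
second condition says that $\psi_1\leq\neg\phi$. The third says that no
consistent $\chi$ lies below $\psi_2\wedge\neg\phi$, that is,
$\psi_2\leq\neg\neg\phi$. Such $\psi_1,\psi_2$ with join $\top$ exist
exactly when $\neg\phi\vee\neg\neg\phi=\top$.
\end{proof}

\begin{remark}
The 2008 wording of \cite[Theorem 3.1]{DM} asks for consistent $\psi_1$ and
$\psi_2$ whenever $\phi$ is consistent and different from $\top$. The
condition $\phi\neq\top$ should be $\neg\phi\neq\bot$, as in
\cite[Definition 2.8]{DM}. Otherwise the criterion fails for the theory with
one propositional symbol $\phi$ and no axioms, whose frame of formulae is
the De Morgan algebra $\bot<\phi<\top$. With this correction the criterion
is equivalent to Corollary~\ref{synt}(i). Indeed, if $\phi$ or $\neg\phi$ is
$\bot$ then the condition in (i) holds trivially, and if neither is then
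$\psi_1$ and $\psi_2$ are automatically consistent.
\end{remark}

\end{document}
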